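\documentclass[12pt, reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb E\,}
\newcommand{\R}{\mathbb{R}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\dd}{{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A reverse inequality for intrinsic volumes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the third intrinsic volume of a convex body in $\R^d$, $d\ge3$, in terms of the first two. If $v_k$ is the $k$-th intrinsic volume divided by that of the unit ball, then
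\[
v_1^3-v_3\le\frac{3(d-1)}{d-2}\,v_1(v_1^2-v_2),
\]
with equality only for balls and points, and the constant is optimal. In $\R^3$ this is the inequality $48\pi^2V\ge24\pi MS-5M^3$ between the volume, the surface area and the integral of the mean curvature. A lower bound for $V$ is what is missing in Blaschke's problem of 1916. We also find the optimal constant near the ball for every $v_k$. As an application we determine the tangents to the missing boundary of the Blaschke diagram at both of its endpoints.
\end{abstract}

\maketitle

\section{Introduction and main result}

By a convex body we mean a non-empty compact convex set $K\subset\R^d$. Its \emph{intrinsic volumes} $V_0(K),\dots,V_d(K)$ are determined by the Steiner formula
\[
|K+r\B^d|=\sum_{k=0}^d\kappa_{d-k}V_k(K)r^{d-k},\qquad r\ge0,
\]
where $\B^d$ is the unit ball, $|\cdot|$ is the volume and $\kappa_k=|\B^k|$. If $K$ is not a point, we put
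\[
v_k=\frac{V_k(K)}{V_k(\B^d)},\qquad \delta_k=1-\frac{v_k}{v_1^k}.
\]
The deficits $\delta_k$ are invariant under similarities and vanish for balls.

The inverse problem for intrinsic volumes has two parts. The first is uniqueness within a given family of bodies. Gusakova, Spodarev and Zaporozhets \cite{GSZ} expressed the intrinsic volumes of an ellipsoid by one-dimensional integrals, partly in view of the conjecture that they determine the ellipsoid. This conjecture was proved for $d=3$ in \cite{PT} and recently for all $d$ in \cite{MTY}. The second part is existence: \emph{which numbers are the intrinsic volumes of a convex body?} This is the question we address.

The Alexandrov--Fenchel inequalities $v_k^2\ge v_{k-1}v_{k+1}$ give
\begin{equation}\label{AF}
\delta_2\ge0,\qquad 1-\delta_k\le(1-\delta_2)^{k-1}.
\end{equation}
Thus they bound $v_k$ from above in terms of $v_1$ and $v_2$. They give no bound from below, and neither does any other inequality valid for all pairs of bodies: by a theorem of Shephard \cite{She}, every positive log-concave sequence is the sequence of mixed volumes of two convex bodies. A lower bound has to use the fact that one of the bodies is the Euclidean ball.

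For $d=3$ the existence question was asked by Blaschke \cite{Bla} in 1916. Let $V,S,M$ be the volume, the surface area and the integral of the mean curvature. The \emph{Blaschke diagram} is the set of all points
\[
(x,y)=\Big(\frac{4\pi S}{M^2},\frac{48\pi^2V}{M^3}\Big)=(1-\delta_2,1-\delta_3).
\]
It is bounded above by the parabola $y=x^2$. Planar bodies fill the segment $y=0$, $0\le x\le8/\pi^2$. The rest of the lower boundary, which joins the disc $(8/\pi^2,0)$ to the ball $(1,1)$, is unknown and is called the \emph{missing boundary} \cite{SY}. Hadwiger found it for bodies of revolution, where it is traced by symmetric spherical zones, and Bieri showed that the zones are not extremal in general; see \cite{Had,Bie}. Groemer \cite{Gro} proved a general lower bound which is exact for discs but not for balls. Near the ball, stability estimates such as those of \cite{GS} give $\delta_3\le C\delta_2^{\beta}$ with some $\beta<1$. We are not aware of an earlier bound that is linear in $\delta_2$.

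Our main result is such a bound, with the best constant and in every dimension.

\begin{theorem}\label{main}
For every convex body $K\subset\R^d$, $d\ge3$, we have
\[
v_1^3-v_3\le\frac{3(d-1)}{d-2}\,v_1(v_1^2-v_2).
\]
Equality holds only for balls and points. The constant cannot be replaced by a smaller one.
\end{theorem}

Taking $d=3$ gives the first assertion below. For the second, keep $K$ fixed, let the ambient dimension tend to infinity and use $V_k(\B^d)\sim(2\pi d)^{k/2}/k!$.

\begin{corollary}\label{cor}
Every convex body in $\R^3$ satisfies
\[
48\pi^2V\ge24\pi MS-5M^3,\qquad\text{that is,}\qquad y\ge6x-5.
\]
Every convex body, of any dimension, satisfies $V_1^3-3V_1V_2+3V_3\ge0$.
\end{corollary}

The last inequality is a cubic companion of the inequality $V_1^2-2V_2\ge0$ of Chevet and McMullen \cite{Che,McM}. For a box, the two expressions are the sums of the cubes and of the squares of the side lengths.

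For the higher intrinsic volumes we obtain the best constant near the ball.

\begin{theorem}\label{allk}
For every $k\in\{3,\dots,d\}$ we have
\[
\limsup_{\delta_2\to0}\frac{\delta_k}{\delta_2}=C_{d,k}:=\binom k2\frac{d-1}{d+1-k},
\]
the upper limit being taken over convex bodies in $\R^d$ with $\delta_2>0$. In particular, $\delta_2\le\delta_k\le C\delta_2$ for all convex bodies, where $C$ depends only on $d$.
\end{theorem}

Two questions remain open. We do not know whether $\delta_k\le C_{d,k}\delta_2$ holds for all bodies when $k\ge4$. Also, we do not find the whole missing boundary; we determine its tangents at both endpoints (Theorem~\ref{ends}).

Theorem~\ref{main} will be deduced from a version with a remainder. Let $\E$ denote the average over the sphere $\s^{d-1}$. We call $K$ \emph{normalized} if $v_1=1$ and its Steiner point is the origin, and then we write its support function as $h=1+u$.

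\begin{theorem}\label{stab}
For every $d\ge3$ there is $c_d>0$ such that each normalized body satisfies
\[
\frac{3(d-1)}{d-2}\,\delta_2-\delta_3\ge c_d\,\E u^2,
\]
provided that $\delta_2\le1/5$ in the case $d=3$. One can take $c_3=1/10$.
\end{theorem}

This, in turn, rests on an exact identity. Throughout, $n=d-1$, and $\nabla,\Delta$ act on $\s^{d-1}$. For a symmetric tensor $X$ we write $X[\xi]=\langle X\xi,\xi\rangle$ and $|X|^2=\tr X^2$.

\begin{proposition}\label{identity}
Let $K$ be normalized, with smooth $h$, and put $A=\nabla^2h+hI$. Let $g$ solve $\Delta g=-nu$, and let $P=\nabla^2g+uI$ be the trace-free part of its Hessian. Then
\begin{equation}\label{id1}
n^2\delta_2-\frac{n(n-1)}3\,\delta_3=\E A[\nabla u-\nabla g]+\frac{\E|P|^2}{n-1}+\mathcal C,
\end{equation}
where
\begin{equation}\label{id2}
\mathcal C=\E\Big(\frac{n(n-1)}3u^3-u|P|^2-nu|\nabla g|^2\Big)
\quad\text{satisfies}\quad 3(n-2)\,\mathcal C=2\,\E\tr P^3.
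\end{equation}
\end{proposition}

Convexity is used twice. It makes the first term in \eqref{id1} non-negative, and it gives a pointwise bound for $P$ which lets the second term absorb the third. Combining a Poisson equation with Bochner's formula is a familiar device, see e.g. \cite{DT}; for Bochner's method in the theory of mixed volumes see \cite{SvH}.

Section~\ref{sect:Examples} presents the bodies which show that our constants are optimal. In Section~\ref{sect:Blaschke} we apply Theorem~\ref{stab} to the Blaschke diagram. Section~\ref{sect:Basic} collects the facts needed for the proofs, which are given in Section~\ref{sect:Proofs}.

\section{Examples}\label{sect:Examples}

If $K$ is the convex hull of $\B^d$ and a point, then $v_1=\dots=v_d$, so the second inequality in \eqref{AF} is an equality. The opposite extreme is obtained by cutting a cap off the ball. Let $K_\alpha$ be the part of $\B^d$ where the last coordinate is at most $\cos\alpha$, $0<\alpha<\pi/2$, and let $\phi$ be the angle to $\be_d$. The support function equals $\cos(\alpha-\phi)$ for $\phi\le\alpha$ and $1$ otherwise. For $0<\phi<\alpha$ one principal radius of curvature is $0$ and the others are $\sin\alpha/\sin\phi$. The area measures of order less than $d-1$ have no singular part. Hence, by \eqref{vk} below, for $1\le k\le d-1$,
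\[
1-v_k=\frac{\kappa_{d-1}}{d\kappa_d}\int_0^\alpha\Big((d-1)\sin^{d-2}\phi-(d-k)\cos(\alpha-\phi)\sin^{k-1}\alpha\,\sin^{d-k-1}\phi\Big)\dd\phi.
\]
With $t=\sin\alpha$, the two terms of the integral equal, up to $O(t^{d+3})$,
\[
t^{d-1}+\frac{d-1}{2(d+1)}\,t^{d+1}\qquad\text{and}\qquad t^{d-1}+\Big(\frac{d-k}{d-k+1}-\frac12\Big)t^{d+1}.
\]
Therefore
\begin{equation}\label{cap}
1-v_k=\frac{\kappa_{d-1}}{d(d+1)\kappa_d}\cdot\frac{k}{d+1-k}\,\alpha^{d+1}+O(\alpha^{d+3}).
\end{equation}
This holds for $k=d$ as well, since the cap has volume $\kappa_{d-1}\alpha^{d+1}/(d+1)+O(\alpha^{d+3})$. It follows that
\begin{equation}\label{sharp}
\lim_{\alpha\to0}\frac{\delta_k(K_\alpha)}{\delta_2(K_\alpha)}=\frac{\frac k{d+1-k}-\frac kd}{\frac2{d-1}-\frac2d}=C_{d,k}.
\end{equation}

Intrinsic volumes are valuations, so disjoint caps contribute additively to $1-v_k$. If $N$ disjoint caps of angular radius $\alpha$ are cut off $\B^3$, then
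\begin{equation}\label{Ncaps}
(v_1,v_2,v_3)=(1,1,1)-\frac{N\alpha^4}{48}\,(1,3,9)+O(N\alpha^6).
\end{equation}
Two opposite caps leave the symmetric zone of thickness $2t$, for which
\[
v_1=t+\tfrac12\sqrt{1-t^2}\,\arccos t,\qquad v_2=\tfrac12+t-\tfrac12t^2,\qquad v_3=\tfrac32t-\tfrac12t^3.
\]
As $t$ runs over $[0,1]$, its image in the Blaschke diagram joins the disc to the ball, and
\begin{equation}\label{zone}
x=\frac8{\pi^2}+\frac{16(\pi-2)}{\pi^3}\,t+O(t^2),\qquad y=\frac{96}{\pi^3}\,t+O(t^2).
\end{equation}

\section{The missing boundary of the Blaschke diagram}\label{sect:Blaschke}

For $8/\pi^2\le x\le1$ let $\Phi(x)$ be the least $y$ such that $(x,y)$ belongs to the diagram. The minimum is attained by the Blaschke selection theorem, and the graph of $\Phi$ is the missing boundary. By Corollary~\ref{cor} it lies above the line $y=6x-5$. This line passes through the ball and meets the $x$-axis at $5/6$, which is less than $0.023$ away from the disc.

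\begin{theorem}\label{ends}
There are constants $c,C>0$ such that
\begin{equation}\label{ballend}
c(1-x)^2\le\Phi(x)-(6x-5)\le C(1-x)^2,\qquad 8/\pi^2\le x\le1.
\end{equation}
Moreover,
\begin{equation}\label{discend}
\lim_{x\downarrow8/\pi^2}\frac{\Phi(x)}{x-8/\pi^2}=\frac6{\pi-2}.
\end{equation}
\end{theorem}

\begin{proof}
\emph{The lower bound in \eqref{ballend}.} Since $1-8/\pi^2<1/5$, by Theorem~\ref{stab} it suffices to show that $\|u\|_2:=(\E u^2)^{1/2}\ge\delta_2/24$ for normalized bodies. We may assume that $h$ is smooth. A segment of length $4$ has $v_1=1$, so $h\le4$. Along a unit speed great circle $\gamma$ we therefore have $(u\circ\gamma)''\ge-h\circ\gamma\ge-4$. By Taylor's formula, for $t>0$,
\[
t\,|(u\circ\gamma)'(0)|\le|u(\gamma(t))|+|u(\gamma(-t))|+|u(\gamma(0))|+2t^2.
\]
Choose $\gamma$ uniformly at random and take $L^2$-norms. As $\delta_2\le\frac12\E|\nabla u|^2$ by \eqref{delta}, we get $t\sqrt{\delta_2}\le3\|u\|_2+2t^2$. Now take $t=\sqrt{\delta_2}/4$.

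\emph{The upper bound in \eqref{ballend}.} Only $x$ close to $1$ matter. There is $a>0$ such that for every $N$ the sphere contains $N$ disjoint caps of radius $a/\sqrt N$. For $\alpha\le a/\sqrt N$, formula \eqref{Ncaps} gives
\[
\delta_2=N\alpha^4/48+O(N\alpha^6),\qquad \delta_3=6\delta_2+O(N\alpha^6).
\]
Take $N=\lfloor a^4/(100(1-x))\rfloor$. Then $\delta_2>1-x$ for $\alpha=a/\sqrt N$, so $\delta_2=1-x$ for some smaller $\alpha$. For this $\alpha$ we have $N\alpha^6\le a^6/N^2=O((1-x)^2)$.

\emph{Proof of \eqref{discend}.} By \eqref{zone} the upper limit is at most $6/(\pi-2)$; in particular, $\Phi(x)\to0$. Conversely, take bodies $K_i$ with $x_i>8/\pi^2$, $x_i\to8/\pi^2$ and $y_i\to0$. It is enough to show that
\begin{equation}\label{goal}
\limsup_{i\to\infty}\frac{x_i-8/\pi^2}{y_i}\le\frac{\pi-2}6
\end{equation}
along a subsequence. Scale and move $K_i$ so that $v_1=\pi/4$, the minimal width $w_i>0$ is attained in the direction $\be_3$, the body lies between the heights $0$ and $w_i$, and its Steiner point is on the vertical axis. Every limit of these bodies is planar and has $x=8/\pi^2$. By the equality case of the planar isoperimetric inequality, $w_i\to0$ and $K_i$ tends to the horizontal unit disc $\B^2$.

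Stretch $K_i$ vertically by the factor $1/w_i$. Along a subsequence the stretched bodies converge to a body $L$ which projects onto $\B^2$. If $L$ were planar, then $K_i$ would have width $o(w_i)$ in some direction. Thus $|L|>0$ and $|K_i|\sim w_i|L|$. Let $\tau$ be the length of the vertical chord of $L$, as a function on $\B^2$, and let $\bar\tau$ be its mean over the unit circle. Since $\tau$ is concave and $r\omega=\frac{1+r}2\omega+\frac{1-r}2(-\omega)$, its mean over each circle of radius $r\le1$ is at least $\bar\tau$. Hence
\begin{equation}\label{rim}
|L|\ge\pi\bar\tau.
\end{equation}

Let $\phi$ be the angle to $\be_3$, and let $\bar h_i(\phi)$ be the mean of the support function $h_i$ of $K_i$ over the parallel. The normalized first area measure of $\B^2$ has density $1/(2\sin\phi)$. So, in the notation of Section~\ref{sect:Basic},
\[
\V(K_i,\B^2,\B^3)=\frac14\int_0^\pi\bar h_i\,\dd\phi=\frac12+J_i,\qquad J_i=\frac12\int_0^\pi\bar h_i(\phi)\Big(\frac12-\frac2\pi\sin\phi\Big)\dd\phi.
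\]
Minkowski's inequality $\V(K_i,\B^2,\B^3)^2\ge v_2(K_i)v_2(\B^2)$, where $v_2(\B^2)=1/2$, yields
\begin{equation}\label{mink}
x_i\le\frac8{\pi^2}(1+2J_i)^2.
\end{equation}
Put $\nu(\phi)=\int_0^\phi(\frac12-\frac2\pi\sin t)\sin t\,\dd t$. This function vanishes at $0$ and $\pi/2$, and between these points it first increases and then decreases. Thus it is positive there. Also $\nu(\pi-\phi)=-\nu(\phi)$, $\nu=O(\sin^2\phi)$ and
\[
\int_0^{\pi/2}\frac{\nu(\phi)}{\sin^2\phi}\,\dd\phi=\int_0^{\pi/2}\Big(\frac12-\frac2\pi\sin\phi\Big)\cos\phi\,\dd\phi=\frac{\pi-2}{2\pi}.
\]
For a horizontal unit vector $\omega$, let $z_i(\phi,\omega)\in[0,w_i]$ be the right derivative of $t\mapsto h_i(\omega+t\be_3)$ at $t=\cot\phi$. It is the height of a point of $K_i$ with outer normal $\omega+\cot\phi\,\be_3$. Its mean $\bar z_i(\phi)$ over $\omega$ satisfies $(\bar h_i/\sin\phi)'=-\bar z_i/\sin^2\phi$ almost everywhere. Integration by parts gives
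\[
J_i=\frac12\int_0^{\pi/2}\big(\bar z_i(\phi)-\bar z_i(\pi-\phi)\big)\frac{\nu(\phi)}{\sin^2\phi}\,\dd\phi=O(w_i).
\]
After the stretching, the above point has outer normal $\omega+w_i\cot\phi\,\be_3\to\omega$. Its limit points therefore lie on the vertical chord of $L$ over $\omega$, and
\[
\limsup_{i\to\infty}\frac{z_i(\phi,\omega)-z_i(\pi-\phi,\omega)}{w_i}\le\tau(\omega).
\]
By Fatou's lemma and \eqref{rim}, $\limsup J_i/|K_i|\le(\pi-2)/(4\pi^2)$. Since $y_i=48|K_i|/\pi^4$, inequality \eqref{mink} now gives \eqref{goal}.
\end{proof}

\section{Basic facts from convex and differential geometry}\label{sect:Basic}

We refer to \cite{Sch,SvH} for the following material. Every convex body is a Hausdorff limit of bodies with smooth support functions. Intrinsic volumes and the Steiner point are continuous, and the Steiner point lies in the body.

For a smooth function $f$ on $\s^{d-1}$ put $A_f=\nabla^2f+fI$. The tensor $\nabla A_f$ is symmetric in its three indices, and $A_f\ge0$ if and only if $f$ is a support function. Let $D$ be the mixed discriminant of $n$ symmetric tensors, with $D(I,\dots,I)=1$. On positive semidefinite tensors it is non-negative and increasing in each argument. The form
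\[
\V(f_0,\dots,f_n)=\E f_0\,D(A_{f_1},\dots,A_{f_n})
\]
is symmetric, and on support functions it is the mixed volume divided by $\kappa_d$. Integration by parts gives
\begin{equation}\label{parts}
\V(f,f,f_2,\dots,f_n)=\E\big(f^2D(I,A_{f_2},\dots,A_{f_n})-D(\nabla f\otimes\nabla f,A_{f_2},\dots,A_{f_n})\big).
\end{equation}
We write $f^{(j)}$ for an argument repeated $j$ times.

Let $h$ be a smooth support function and $A=A_h$. Denote by $s_j$ the $j$-th elementary symmetric polynomial of the eigenvalues of $A$. Then
\begin{equation}\label{vk}
v_k=\V(h^{(k)},1^{(d-k)})=\binom n{k-1}^{-1}\E hs_{k-1}.
\end{equation}
The Newton tensors $T_0=I$, $T_j=s_jI-AT_{j-1}$ commute with $A$ and satisfy
\begin{gather*}
\dv T_j=0,\qquad 0\le T_j\le s_jI,\qquad \tr T_j=(n-j)s_j,\qquad \tr(T_{j-1}A)=js_j,\\
\tr(XT_j)=n\binom{n-1}jD(X,A^{(j)},I^{(n-1-j)}).
\end{gather*}

Spherical harmonics of degree $\ell$ are eigenfunctions of $-\Delta$ with eigenvalue $\ell(\ell+n-1)$. If $K$ is normalized, then $u\ge-1$ and $u$ has no components of degrees $0$ and $1$. Hence
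\begin{equation}\label{delta}
\delta_2=Q(u):=\E\Big(\frac{|\nabla u|^2}n-u^2\Big)\ge\E u^2,
\end{equation}
and the function $g$ of Proposition~\ref{identity} satisfies
\begin{equation}\label{gap}
\E|\nabla g|^2\le\frac{n^2}{2(n+1)}\,\E u^2.
\end{equation}
Finally, we need Bochner's formula and the commutation rule for the Hessian on the sphere:
\begin{gather}
\tfrac12\Delta|\nabla f|^2=|\nabla^2f|^2+\langle\nabla f,\nabla\Delta f\rangle+(n-1)|\nabla f|^2,\label{bochner}\\
\Delta\nabla^2f=\nabla^2\Delta f+2n\nabla^2f-2(\Delta f)I.\label{comm}
\end{gather}

\section{Proofs}\label{sect:Proofs}

\subsection{Proof of Proposition~\ref{identity}}
From $2s_2=\tr(T_1\nabla^2h)+(n-1)hs_1$ and \eqref{vk} we get
\[
n(n-1)v_3=(n-1)\E h^2s_1-\E s_1|\nabla h|^2+\E A[\nabla h].
\]
Since $s_1=\Delta h+nh$, integration by parts gives
\[
\E h^2s_1=n\E h^3-2\E h|\nabla h|^2,\qquad \E s_1|\nabla h|^2=(n+2)\E h|\nabla h|^2-2\E A[\nabla h].
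\]
Hence $n(n-1)v_3=n(n-1)\E h^3-3n\E h|\nabla h|^2+3\E A[\nabla h]$. Substituting $h=1+u$ and using \eqref{delta}, we find that the left-hand side of \eqref{id1} equals
\[
\Lambda=\E A[\nabla u]-n\E u^2-n\E u|\nabla u|^2+\frac{n(n-1)}3\E u^3.
\]
Next, $A\nabla u=\frac12\nabla(h^2+|\nabla h|^2)$, so
\[
2\E\langle A\nabla u,\nabla g\rangle=n\E u(h^2+|\nabla h|^2)=n\E(2u^2+u^3+u|\nabla u|^2).
\]
When we complete the square, the term $\E u|\nabla u|^2$ cancels:
\begin{equation}\label{square}
\Lambda=\E A[\nabla u-\nabla g]+n\E u^2+\frac{n(n+2)}3\E u^3-\E A[\nabla g].
\end{equation}

Put $H=\nabla^2g=P-uI$. Since $H\nabla g=\frac12\nabla|\nabla g|^2$, integration by parts gives
\begin{equation}\label{aux}
\E u\langle\nabla u,\nabla g\rangle=\frac n2\E u^3,\qquad \E P[\nabla g]=\frac{n+2}2\E u|\nabla g|^2.
\end{equation}
By \eqref{bochner}, $\frac12\Delta|\nabla g|^2=|P|^2+nu^2-n\langle\nabla u,\nabla g\rangle+(n-1)|\nabla g|^2$. Integrating this against $1$ and against $u$, we obtain
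\begin{align}
\E|P|^2&=(n-1)\E(nu^2-|\nabla g|^2),\label{b0}\\
-\E\langle H\nabla g,\nabla u\rangle&=\E\Big(u|P|^2+\Big(n-\frac{n^2}2\Big)u^3+(n-1)u|\nabla g|^2\Big).\label{b1}
\end{align}
Moreover,
\[
\E\nabla^2u[\nabla g]=-\E\langle\nabla u,\Delta g\,\nabla g+H\nabla g\rangle=\frac{n^2}2\E u^3-\E\langle H\nabla g,\nabla u\rangle.
\]
Therefore
\[
\E A[\nabla g]=\E\big(|\nabla g|^2+u|P|^2+nu^3+nu|\nabla g|^2\big).
\]
Inserting this into \eqref{square} and using \eqref{b0} proves \eqref{id1}.

To prove \eqref{id2}, put $f=u-g$, so that $P=A_g+fI$. By the symmetry of $\nabla A_g$, in an orthonormal frame,
\[
\nabla_iP_{jk}-\nabla_jP_{ik}=f_iI_{jk}-f_jI_{ik}.
\]
Since $\tr P=0$, it follows that $\dv P=-(n-1)\nabla f$, and then that
\[
\dv P^2=\tfrac12\nabla|P|^2-(n-2)P\nabla f.
\]
Take the scalar product with $\nabla g$ and integrate. As $\tr(P^2H)=\tr P^3-u|P|^2$, we get
\[
\E\tr P^3=(n-2)\E\Big(\langle P\nabla f,\nabla g\rangle-\frac12u|P|^2\Big).
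\]
By \eqref{aux} and \eqref{b1},
\[
\E\langle P\nabla f,\nabla g\rangle=\E\Big(\frac{n(n-1)}2u^3-u|P|^2-\frac{3n}2u|\nabla g|^2\Big).
\]
Thus $\E\tr P^3=\frac32(n-2)\mathcal C$. \qed

\subsection{Proof of Theorem~\ref{stab} for $d\ge4$}
By approximation we may assume that $h$ is smooth. We first show that
\begin{equation}\label{Pbound}
P\ge-\tfrac32\beta_nI,
\end{equation}
where $\beta_n<1$ depends only on $n$.

The trace-free part of \eqref{comm}, applied to $g$, reads $(2n-\Delta)P=nA-s_1I$. Let $q$ be the solution of $(2n-\Delta)q=s_1$. Then $X=P+qI$ satisfies $(2n-\Delta)X=nA\ge0$. We apply the usual maximum principle for tensors. Let $\xi$ minimize $X[\xi]$ among all unit tangent vectors of the sphere. Transporting $\xi$ along geodesics shows that $(\Delta X)[\xi]\ge0$, and so $X[\xi]\ge0$. Hence $P\ge-qI$.

It remains to bound $q$ at a given point $\theta$. Since $q$ depends only on $A$, it does not change when $K$ is translated, and neither does $\E h=1$. For this step we may therefore assume that $h(\theta)=0$. Let $G$ be the kernel of the operator $2n(2n-\Delta)^{-1}$ with pole $\theta$. It is a positive function of the distance $\phi$ to $\theta$, and $\E G=1$. From $q=3n(2n-\Delta)^{-1}h-h$ we get
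\[
q(\theta)=\tfrac32\E Gh.
\]
On $(0,\pi)$ we have $(G'\sin^{n-1}\phi)'=2nG\sin^{n-1}\phi>0$, and $G'\sin^{n-1}\phi$ vanishes at $\pi$. So $G$ is decreasing. On the other hand, for every unit vector $\omega\perp\theta$ the function
\[
\frac{h(\cos\phi\,\theta+\sin\phi\,\omega)}{\sin\phi}=h(\omega+\cot\phi\,\theta)
\]
is non-decreasing in $\phi$, because $h$ is subadditive and $h(\theta)=0$. Chebyshev's integral inequality with the weight $\sin\phi$ gives
\[
\E Gh\le\beta_n\E h=\beta_n,\qquad \beta_n:=\frac{\E G\sin\phi}{\E\sin\phi}.
\]
The function $G(\phi)+G(\pi-\phi)$ satisfies the same differential equation as $G$, and its derivative vanishes at $\pi/2$. It is thus strictly decreasing on $(0,\pi/2)$, where $\sin\phi$ is strictly increasing. Chebyshev's inequality now yields $\beta_n<1$, and \eqref{Pbound} is proved.

At a given point let $\mu_1,\dots,\mu_n$ be the eigenvalues of $P$, and let $-m\le0$ be the smallest one. Their sum is zero, so $|P|^2\ge nm^2/(n-1)$. Consequently,
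\begin{align*}
0\le\sum_{i=1}^n(\mu_i+m)\Big(\mu_i-\frac m{n-1}\Big)^2&=\tr P^3+\frac{n-3}{n-1}\,m|P|^2+\frac{nm^3}{(n-1)^2}\\
&\le\tr P^3+\frac{n-2}{n-1}\,m|P|^2.
\end{align*}
Since $n\ge3$, this together with \eqref{id2} and \eqref{Pbound} gives $\mathcal C\ge-\beta_n\E|P|^2/(n-1)$. By \eqref{id1}, \eqref{b0} and \eqref{gap},
\[
n^2\delta_2-\frac{n(n-1)}3\,\delta_3\ge(1-\beta_n)\E(nu^2-|\nabla g|^2)\ge\frac n2(1-\beta_n)\E u^2.
\]
This is the assertion. \qed

\subsection{Proof of Theorem~\ref{stab} for $d=3$}
Now $n=2$, and the second formula in \eqref{id2} says nothing about $\mathcal C$. We estimate $\mathcal C$ directly, using a sharper bound for $P$. By approximation it suffices to treat smooth $h$ with $\delta_2\le5/24$. Denote the eigenvalues of $P$ by $\pm\lambda$, where $\lambda\ge0$. We claim that
\begin{equation}\label{lambda}
\lambda+\frac u2\le\frac58\qquad\text{on }\s^2.
\end{equation}

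Choose the axes so that the point in question is $\be_3$ and $P\be_1=\lambda\be_1$ there. We use the height $z\in[-1,1]$ and the longitude $\varphi$ as coordinates. Let $g_2(z)$ and $h_2(z)$ be the means of $g\cos2\varphi$ and $h\cos2\varphi$ over the parallel. They are smooth and vanish at $z=\pm1$. Taylor's formula at $\be_3$ gives $g_2'(1)=-\lambda/2$. The equation $\Delta g=-2u$ implies
\[
\big((1-z^2)g_2'\big)'-\frac{4g_2}{1-z^2}=-2h_2,
\]
and $r(z)=(1+z)/(1-z)$ solves the homogeneous equation. Hence
\[
-2\int_{-1}^1rh_2\,\dd z=\Big[(1-z^2)(rg_2'-r'g_2)\Big]_{-1}^1=8g_2'(1),\qquad\text{so}\qquad\lambda=\frac12\int_{-1}^1rh_2\,\dd z.
\]
The value of $A$ on the unit vector tangent to the parallel is $h_{\varphi\varphi}/(1-z^2)-zh_z+h\ge0$. Multiply it by $\frac12(1+z)(1+\cos2\varphi)\ge0$, take the average and integrate by parts in both variables. The result is
\[
0\le\E\Big(1+\frac32z\Big)(1+\cos2\varphi)h-\frac{h(\be_3)}2-\frac12\int_{-1}^1\frac{2h_2}{1-z}\,\dd z.
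\]
Here $2/(1-z)=r+1$, $\E h=1$ and $\E zh=0$. Thus, at $\be_3$,
\[
\lambda+\frac u2\le\frac12+\frac32\E uz\cos2\varphi.
\]
The function $z\cos2\varphi$ is odd on the sphere and has mean square $1/6$. The odd part of $u$ consists of harmonics of degree at least $3$, so by \eqref{delta} its mean square is at most $\delta_2/5$. Therefore $\E uz\cos2\varphi\le\sqrt{\delta_2/30}\le1/12$, which proves \eqref{lambda}.

Put $\Gamma=\E|\nabla g|^2$. By \eqref{aux} and \eqref{lambda},
\[
\frac52\E u|\nabla g|^2=\E\Big(P[\nabla g]+\frac u2|\nabla g|^2\Big)\le\frac58\Gamma,\qquad\text{so}\qquad2\E u|\nabla g|^2\le\frac\Gamma2.
\]
By \eqref{b0} and \eqref{gap} we have $\Gamma=2\E(u^2-\lambda^2)$ and $\Gamma\le\frac23\E u^2$. Hence
\[
-\frac\Gamma2=\frac45\Gamma-\frac{13}{10}\Gamma\ge\frac{11}{15}\E u^2-\frac85\E\lambda^2.
\]
Since $|P|^2=2\lambda^2$, Proposition~\ref{identity} gives
\[
\frac23(6\delta_2-\delta_3)\ge\E\Big(2\lambda^2\Big(\frac15-u\Big)+\Big(\frac{11}{15}+\frac23u\Big)u^2\Big).
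\]
We check that the integrand is at least $u^2/15$. For $-1\le u\le1/5$ this is clear. For $u>1/5$, inequality \eqref{lambda} gives $\lambda\le21/40$, so $2\lambda^2<16/25$. As $u-\frac15\le\frac54u^2$, the first term is at least $-\frac{12}{15}u^2$, while the second is at least $\frac{13}{15}u^2$. Thus $6\delta_2-\delta_3\ge\frac1{10}\E u^2$. \qed

\subsection{Proof of Theorem~\ref{main}}
If $K$ is not a point, we may normalize it, and the inequality becomes $\delta_3\le C_{d,3}\delta_2$. If $d=3$ and $\delta_2>1/5$, then $\delta_3\le1<6\delta_2$. In all other cases Theorem~\ref{stab} gives the inequality, and shows that it is strict unless $u=0$. The constant is optimal by \eqref{sharp}. \qed

\subsection{Proof of Theorem~\ref{allk}}
By \eqref{sharp} the upper limit is at least $C_{d,k}$. For the opposite inequality it suffices, by approximation, to consider normalized bodies with smooth $h$.

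Fix an integer $m\ge2$ and write $u=p+f$, where $p$ is the projection of $u$ onto the harmonics of degree at most $m$. Then $\delta_2=Q(p)+Q(f)$, both terms are non-negative, and
\begin{equation}\label{high}
\frac1n\E|\nabla f|^2\le(1+\varepsilon_m)Q(f),
\end{equation}
where $\varepsilon_m\to0$ as $m\to\infty$. Let $\delta_2\to0$. By \eqref{delta}, $\E f^2\le\delta_2$ and $\|p\|_{C^2}=O(\sqrt{\delta_2})$. Also $u\to0$ uniformly, since support functions which converge in $L^2$ converge uniformly. Put $h_0=1+p$ and $X=hI+\nabla^2p=A-\nabla^2f$. For small $\delta_2$ there is $\rho\ge1$, with $\rho\to1$, such that
\[
0\le A_{h_0}\le\rho I,\qquad-\rho I\le X\le\rho I.
\]

Let $F_j=\E s_j|\nabla f|^2$. Using $js_j=\tr(T_{j-1}X)+\tr(T_{j-1}\nabla^2f)$ and integrating by parts, we get
\begin{align*}
jF_j&=\E|\nabla f|^2\tr(T_{j-1}X)+2\E\langle T_{j-1}\nabla f,X\nabla f\rangle-2\E(T_{j-1}A)[\nabla f]\\
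&\le\rho(n-j+3)F_{j-1},
\end{align*}
because $T_{j-1}A\ge0$. Hence $F_j\le\rho^j\binom{n+2}jF_0$. By \eqref{parts} and the monotonicity of $D$, for $0\le j\le k-2$,
\begin{equation}\label{second}
-\V(f,f,h^{(j)},h_0^{(k-2-j)},1^{(d-k)})\le\frac{\rho^{k-2-j}\,\E T_j[\nabla f]}{n\binom{n-1}j}\le\rho^{k-2}\gamma_j\frac{F_0}n,
\end{equation}
where
\[
\gamma_j=\binom{n+2}j\Big/\binom{n-1}j=\frac{(n+2)(n+1)n}{(n+2-j)(n+1-j)(n-j)}.
\]
One checks that $\gamma_j=C_{d,j+2}-2C_{d,j+1}+C_{d,j}$, with $C_{d,0}=C_{d,1}=0$. Therefore
\[
\sum_{j=0}^{k-2}(k-1-j)\gamma_j=C_{d,k}.
\]

Since $h=h_0+f$ and $\V$ is symmetric and multilinear,
\begin{align*}
v_k=\V(h_0^{(k)},1^{(d-k)})&+k\,\V(f,h_0^{(k-1)},1^{(d-k)})\\
&+\sum_{j=0}^{k-2}(k-1-j)\,\V(f,f,h^{(j)},h_0^{(k-2-j)},1^{(d-k)}).
\end{align*}
Expand the first two terms in powers of $p$. The first equals $1-\binom k2Q(p)+O(\delta_2^{3/2})$. The second is $O(\delta_2^{3/2})$, because $f$ is orthogonal to $1$, $p$ and $\Delta p$. Together with \eqref{high} and \eqref{second} this gives
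\[
\delta_k\le\binom k2Q(p)+\rho^{k-2}(1+\varepsilon_m)C_{d,k}Q(f)+O(\delta_2^{3/2}).
\]
As $\binom k2\le C_{d,k}$, we obtain $\limsup\delta_k/\delta_2\le(1+\varepsilon_m)C_{d,k}$, and it remains to let $m\to\infty$. The last assertion of the theorem follows from this, from $\delta_k\le1$ and from \eqref{AF}. \qed

\end{document}
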